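# Amplification beyond every power law: the effect of feedback among coupled Hopf oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network of linearly coupled Hopf oscillators whose response to a weak tone is more compressive than any power law is constructed and analyzed. One critical oscillator responds to resonant forcing of amplitude $F$ as $F^{1/3}$, two in series as $F^{1/9}$, and $N$ in series as $F^{1/3^N}$. With feedback, an explicit network of 21 oscillators is proved to have a phase-locked response proportional to $[\ln(1/F)]^{-1/2}$, to within any prescribed relative error. With $21m$ oscillators the logarithm is replaced by its $m$-fold iterate. No oscillator is above its bifurcation, the unforced network has an asymptotically stable rest state, and the law holds for almost every initial condition near rest. The proof combines a center manifold reduction with estimates for a slow modulation of the gain that the network generates itself.

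## I. Introduction

The ear maps a very wide range of sound pressures onto a narrow range of responses, and it does so by giving the faintest sounds the largest gain. The usual measure of this compression is the exponent $\delta$ in the relation $R\propto F^{\delta}$ between response and forcing. A system poised at a Hopf bifurcation has $\delta=1/3$ at resonance, and this observation underlies many models of auditory hair cells [1,2].

Montgomery, Silber and Solla [3] noted that measured exponents are often smaller than $1/3$. They described the hair bundle and the electrical resonance of the cell body by two linearly coupled Hopf normal forms. The best exponent they found, $\delta=1/9$, is reached with critical tuning and one-way coupling. Forced feed-forward chains were subsequently studied as filters and amplifiers [4,5]. Hayton, Moirogiannis and Magnasco [6] obtained $\delta=3^{-N}$ for a cascade of $N$ critical oscillators, and cascades have also been proposed for mosquito hearing [7]. The same powers of three govern bifurcations in unforced chains [8]. To our knowledge, $3^{-N}$ is the strongest weak-signal compression established for $N$ linearly coupled Hopf oscillators that are silent in the absence of sound.

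Here we show that a fixed finite network of this type can have $\delta=0$. We give a network of 21 oscillators with $R\propto[\ln(1/F)]^{-1/2}$. As $F\to0$ its response exceeds that of a cascade of any given length by an unbounded factor. Each further set of 21 oscillators takes one more logarithm. The key is to look beyond the solutions considered in [3,6], in which every oscillator has constant amplitude. Such solutions always obey a power-law bound.

The mechanism is related to Armstrong's superregenerative receiver [9,10]. In that device a quench signal switches an oscillator between growth and decay, and the time needed to build up from a weak input is logarithmic in the input. The same exponential sensitivity occurs in slow passage through a bifurcation [11]. Our problem is to obtain such an effect in a network that has no quench signal, and no activity at all, until the tone is applied. We solve it by letting the amplified output power the quench. To produce the required interactions from linear coupling, we borrow the idea of realizing prescribed terms on a center manifold [12]. A related failure of power-type bounds, for Lyapunov functions of unforced polynomial systems, is studied in [13].

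Section II specifies the network and its reduced equations. Section III states and proves the response law. Section IV compares it with earlier laws and discusses its scope. The reduction is carried out in Appendices I and II.

## II. Model

We consider the $N$-oscillator version of the amplitude equations of [3],

$$
\frac{dA_j}{dt}=(a_j+i\omega)A_j-|A_j|^2A_j+\sum_{l\ne j}\gamma_{jl}A_l+F_je^{i\omega t}. \tag{1}
$$

Here $a_j\le0$, the $\gamma_{jl}$ are complex constants, $F_1=F\ge0$, and all other $F_j$ vanish. The output is $A_N$. Rescaling time and amplitude multiplies all the $a_j$ and $\gamma_{jl}$ by a common factor, so damping and coupling may be made as weak as desired. We work in the frame rotating at frequency $\omega$.

Our basic module has three critical oscillators $x,w,v$, of which $x$ is forced and $v$ is the output. It also has eighteen damped oscillators $y[\ell]$, each driven by a linear combination $\ell$ of $x,w,v$:

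$$
\dot y[\ell]=-y[\ell]-|y[\ell]|^2y[\ell]+\ell . \tag{2}
$$

With $\zeta=e^{2\pi i/3}$, the eighteen combinations are

$$
jx,\quad jw,\quad jv,\quad x+\zeta^j(v+w),\quad x+\zeta^jv,\quad w+\zeta^jv\qquad(j=1,2,3).
$$

The damped oscillators feed back through the linear expressions

$$
\begin{aligned}
U[\alpha]&=\tfrac16\big(2y[\alpha]-y[2\alpha]\big),\\
V[\alpha]&=\tfrac1{360}\big(5y[\alpha]-4y[2\alpha]+y[3\alpha]\big),\\
W[\alpha,\beta]&=\tfrac12y[\alpha]-\tfrac16\textstyle\sum_{j=1}^3y[\alpha+\zeta^j\beta].
\end{aligned} \tag{3}
$$

The critical oscillators obey

$$
\begin{aligned}
\dot x&=-|x|^2x+W[x,v+w]-3W[x,v]+F,\\
\dot w&=-|w|^2w+W[w,v]+ik^3V[w],\\
\dot v&=-|v|^2v+U[v]+k^2V[x]-kV[v],
\end{aligned} \tag{4}
$$

where $k$ is a large constant that does not depend on $F$. Equations (2)–(4) are of the form (1) with $N=21$. A chain of $m$ modules, with constants $k_1,\dots,k_m$, is formed by replacing $F$ in each module after the first by the output $v$ of its predecessor.

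Near rest the damped oscillators are slaved to the critical ones, and to leading order $U=|\alpha|^2\alpha$, $V=|\alpha|^4\alpha$ and $W=|\beta|^2\alpha$. Appendix I shows that the flow on a center manifold satisfies

$$
\dot x=\big(g-|x|^2+O(n^2)\big)x+F\big(1+O(k^{-3})\big), \tag{5}
$$

$$
\dot w=\big(|v|^2-|w|^2+ik^3|w|^4+O(n^2)\big)w, \tag{6}
$$

$$
\dot v=k^2|x|^4x-k|v|^4v+O(n^{5/2}), \tag{7}
$$

where

$$
g=|v+w|^2-3|v|^2,\qquad n=|x|^2+|w|^2+|v|^2+F^{2/3}.
$$

The implied constants are independent of $k$, provided $n$ is smaller than a threshold that depends on $k$.

These equations have a simple interpretation. The amplitude of $w$ follows that of $v$, while its phase advances slowly. The beat between $w$ and $v$ makes the gain $g$ alternate in sign, with a negative mean. While $g>0$ the oscillator $x$ amplifies the forcing exponentially, and the resulting bursts sustain $v$.

## III. Analysis

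### A. Response-Versus-Forcing Relationship

Let $\ln_m$ denote the $m$-fold iterated logarithm, and let

$$
K=\int_{-\pi/3}^{\pi/3}(2\cos\theta-1)\,d\theta=2\sqrt3-\frac{2\pi}3\approx1.37 .
$$

**Theorem.** *Let $m\ge1$, $N=21m$ and $\epsilon>0$. For suitable $k_1,\dots,k_m$, there are constants $\kappa,F_0>0$ and a neighborhood $\mathcal N$ of the origin in $\mathbb C^N$ for which the chain of $m$ modules has the following properties.*

*(a) For $F=0$ the origin is asymptotically stable.*

*(b) For each $0<F<F_0$, every solution that starts in $\mathcal N$, outside a union of $m$ submanifolds of real codimension two, satisfies*

$$
\limsup_{t\to\infty}\left|\frac{A_N(t)}{R(F)\,e^{i\omega t}}-1\right|\le\epsilon,
\qquad R(F)=\frac{\kappa}{\sqrt{\ln_m(1/F)}} . \tag{8}
$$

*For $m=1$, every sufficiently large $k$ will do, with $\kappa^2=K/k^3$.*

A rough estimate explains the constant. The gain is of order $|v|^2$ and the beat frequency is $k^3|v|^4$, so one interval of positive gain amplifies by about $\exp[K/(k^3|v|^2)]$. The output settles where this factor is comparable to $1/F$.

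The proof occupies the rest of this section. Subsections B–E treat one module, for which we write

$$
L=\ln(1/F),\qquad R^2=\frac{K}{k^3L},
$$

with $R=0$ when $F=0$. We fix $0<\epsilon\le1/4$ and prove (8) with $3\epsilon$ in place of $\epsilon$.

The letters $c,C$ and all implied constants denote absolute positive constants. We first take $k$ large, depending on $\epsilon$, and then take $\mathcal N$ and $F_0$ small, depending on $k$. Thus any quantity that tends to zero with $n$ at fixed $k$ may be assumed smaller than any given power of $1/k$. Only the size of the error terms in (5)–(7) is used, so they may depend on time arbitrarily.

### B. Separation of Time Scales

Put

$$
u=|v|^2,\qquad s=u+F^{2/3},\qquad Q=\max\big\{s,\ k(|w|^2-u),\ |x|^2/4\big\}.
$$

Then $n\le7Q\le7kn$, and (7) gives $|\dot s|\le Ck^2Q^3$. Also

$$
-3u\le g\le2|w|^2-u\le u+2Q/k\le 2Q .
$$

If the second entry attains the maximum, then $|w|^2\ge Q/k$, and (6) gives $d|w|^2/dt\le-Q^2/k^2$. That entry therefore has derivative at most $-Q^2/(2k)$. If the third entry attains the maximum, then (5) and $F\le Q^{3/2}$ give $d|x|/dt\le-2Q^{3/2}$. That entry has derivative at most $-2Q^2$.

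Both rates of decrease exceed $|\dot s|$. Hence the region $Q=s$, that is,

$$
|w|^2\le u+s/k,\qquad |x|^2\le4s, \tag{9}
$$

is forward invariant. Outside it, $Q$ decreases at a rate of at least $Q^2/(2k)$. If $F>0$, every solution enters (9), because $Q\ge F^{2/3}$. If $F=0$, a solution either enters (9) or has $Q$ decreasing to zero. These statements hold while $Q$ is small, and Subsection D shows that it remains small.

From now on we assume (9) and $s>0$. Define

$$
p=u/s,\qquad h=k^3s,\qquad \lambda=g-|x|^2,\qquad d\tau=hs\,dt ,
$$

and note that $|\lambda|\le7s$. With a prime denoting $d/d\tau$, Eq. (7) becomes

$$
v'=\frac{|x|^4x}{ks^2}-\frac{p^2}{k^2}\,v+O\!\left(\frac{\sqrt s}{k^3}\right). \tag{10}
$$

Thus $v'=O(\sqrt s/k)$, and both $s'/s$ and $p'$ are $O(1/k)$. In particular $s$ cannot reach zero in finite slow time, so $\tau\to\infty$ as $t\to\infty$.

We call an interval of slow time of length $T=10^5$ a *window*. Within a window, $s$ and $h$ change by a factor $1+O(1/k)$, and $p$ changes by $O(1/k)$. In estimates over a window they may therefore be evaluated at any of its points. The duration of a window in $t$ is $(1+O(1/k))\,T/(hs)$. Angle brackets denote the average over this duration.

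### C. Gain Accumulated in a Window

First we average (5) over a window. The left side contributes $O(hs^{3/2})$, while $F=(1-p)^{3/2}s^{3/2}$ and $|\lambda|\le7s$. Hence

$$
\langle|x|\rangle\ge\Big[\tfrac17(1-p)^{3/2}-O(1/k)\Big]\sqrt s . \tag{11}
$$

Next suppose that $p\ge1/100$ at the start of the window. For $w\ne0$, the ratio $q=u/|w|^2$ satisfies

$$
q'=\frac{2p}{h}(1-q)+O(1/k)\,q .
$$

Since $h$ is small at fixed $k$, this gives

$$
(\ln q)'\le-h^{-1/2}\qquad\text{whenever }q\ge1+1/k. \tag{12}
$$

Moreover $q\ge1-O(1/k)$ by (9). The window therefore splits into three consecutive parts, any of which may be empty.

On the first part $q\ge4$, so $g\le-3u/4$. If $w=0$, this part is the whole window. The second part has slow length $O(\sqrt h)$ and contributes $O(\sqrt h)$ to $h\int g\,dt$. On the third part $q=1+O(1/k)$. There the beat phase $\theta=\arg(w\bar v)$ satisfies, by (6) and (10),

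$$
\theta'=p^2+O(1/k),\qquad g=u(2\cos\theta-1)+O(s/k).
$$

On any subinterval of the third part it follows that

$$
h\int g\,dt=\frac1p\Big[2\sin\theta-\theta\Big]_{\theta_1}^{\theta_2}+O(1/k). \tag{13}
$$

The maximum of the bracket over $\theta_1\le\theta_2$ is $K$. Consequently, for every subinterval $I$ of the window,

$$
h\int_Ig\,dt\le \frac Kp+O(1/k). \tag{14}
$$

There is a corresponding lower bound if $p\ge1/2$ and $|w|\ge s$ at the start of the window. In that case $q\le1/s$ initially, so by (12) the first two parts have total slow length at most $2\sqrt h\ln(1/s)\le1$. The phase $\theta$ then advances by more than $4\pi$ in the third part, and so traverses $[-\pi/3,\pi/3]$ modulo $2\pi$. For the corresponding subinterval $I$,

$$
h\int_Ig\,dt\ge K-O(1/k). \tag{15}
$$

Finally, we claim that over every complete window, whatever the value of $p$,

$$
\int\lambda\,dt\le-\frac4h . \tag{16}
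$$

For $p\ge1/100$, adding the contributions of the three parts gives

$$
h\int\lambda\,dt\le \frac4p-\frac34pT+O(1/k)\le-350+O(1/k).
$$

For $p\le1/100$, we use $g\le u+2s/k$, Eq. (11) and $\langle|x|^2\rangle\ge\langle|x|\rangle^2$ to obtain

$$
h\int\lambda\,dt\le T\Big[p-\frac{(1-p)^3}{49}\Big]+O(1/k)\le-900+O(1/k).
$$

This proves (16).

### D. Stability of the Rest State and the Upper Bound

Let $[t_0,t]$ be a window and put $\Gamma(r)=\int_r^t\lambda\,dt$. The term $O(n^2)$ in (5) integrates to $O(k^{-3})$ over a window. Variation of constants therefore gives

$$
x(t)=\big(1+O(k^{-3})\big)x(t_0)e^{\Gamma(t_0)}+\big(1+O(k^{-3})\big)F\int_{t_0}^te^{\Gamma(r)}dr . \tag{17}
$$

By (16), the first term has modulus at most $e^{-4/h}$.

Suppose that $s(t)\ge(1+\epsilon)R^2$. Then $F\le e^{-K(1+\epsilon)/h}$, so $1-p=F^{2/3}/s=O(1/k)$. Equation (14) gives $\Gamma\le(K+O(1/k))/h$. Since $K>1$,

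$$
|x(t)|\le e^{-4/h}+\frac{C}{hs}\,e^{-(K\epsilon-O(1/k))/h}\le e^{-\epsilon/h}.
$$

The first term of (10) is then negligible. Thus, at all times after the first window,

$$
s'\le-s/k^2\qquad\text{whenever } s\ge(1+\epsilon)R^2. \tag{18}
$$

During the first window $s$ at most doubles. Together with Subsection B, this shows that $Q(t)\le\max\{2Q(0),2R^2\}$ for all $t\ge0$. The solution therefore never leaves the domain in which our estimates hold.

For $F=0$ we have $Q(t)\le2Q(0)$ and, by (18), $Q(t)\to0$. The origin of the reduced system is asymptotically stable. For $F>0$, Eq. (18) shows that eventually

$$
s\le(1+\epsilon)R^2. \tag{19}
$$

### E. Phase Locking and the Lower Bound

Now let $F>0$ and $w\not\equiv0$, and consider windows late enough for (19) to hold. Then $hL=Ks/R^2<2$, so the first term of (17) has modulus at most $F^2$. The integral in (17) is at least $2$, as one sees from its last three units of time. Hence, at all late times,

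$$
|x|\ge F,\qquad \arg x=O(k^{-3}). \tag{20}
$$

The oscillator $x$ is therefore in phase with the forcing, and (10) simplifies to

$$
v'=\frac{|x|^5}{ks^2}-\frac{p^2}{k^2}\,v+O\!\left(\frac{\sqrt s}{k^3}\right). \tag{21}
$$

Call a window *active* if $\langle|x|^2\rangle\ge\epsilon s/(2T)$. By Jensen's inequality and (21), the increase of $\operatorname{Re}v$ across an active window is at least

$$
\Big(\frac{c\,\epsilon^{5/2}}{k}-\frac C{k^2}\Big)\sqrt s\ \ge\ \frac{\sqrt s}{k^2}\ \ge\ \frac{F^{1/3}}{k^2}. \tag{22}
$$

By (11), every window that starts with $p\le1/2$ is active. Three further steps complete the argument.

*The quench oscillator $w$ switches on.* Every late window has $\int p\,d\tau\ge ck^{-5}$. This is clear if it starts with $p\ge1/2$. Otherwise (22) shows that $|v|\ge\sqrt s/(2k^2)$ at one of its ends, and the bound $v'=O(\sqrt s/k)$ keeps $|v|\ge\sqrt s/(4k^2)$ for a slow time $c/k$.

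By (6), the quantity $Z=s^2/|w|^2$ obeys

$$
Z'=\Big(-\frac{2p}h+O(1/k)\Big)Z+\frac2{k^3}.
$$

Solutions of the homogeneous equation are multiplied by at most $1/2$ across a window, and by at most $2$ across any part of one. Hence $\limsup Z\le C/k^3$, and eventually $|w|\ge s$.

*Every late window that starts with $s\le(1-\epsilon)R^2$ is active.* We may assume that it starts with $p\ge1/2$, so that (15) holds on some subinterval $I$. By (20), the forcing makes a nonnegative contribution to $d\ln|x|/dt$. Thus

$$
\frac{d}{dt}\ln|x|\ge g-|x|^2-O(s^2).
$$

Since $F\le|x|\le1$, the increase of $\ln|x|$ over $I$ is at most $L$. Therefore

$$
h\int_I|x|^2dt\ \ge\ K-hL-O(1/k)\ \ge\ K\epsilon-O(1/k)\ \ge\ \epsilon .
$$

Dividing by the duration of the window shows that it is active.

*The output settles near $R$.* The imaginary part of (21) is

$$
(\operatorname{Im}v)'=-\frac{p^2}{k^2}\operatorname{Im}v+O(R/k^3).
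$$

If $|\operatorname{Im}v|\ge\epsilon R$, then $p\ge1/2$, because $F^{2/3}/R^2\to0$ as $F\to0$. In that case $|\operatorname{Im}v|$ decreases at a rate of at least $\epsilon R/(8k^2)$. So eventually $|\operatorname{Im}v|\le\epsilon R$.

Consider a later window that starts with $\operatorname{Re}v\le(1-\epsilon)R$. If also $\operatorname{Re}v\ge-R/2$, then

$$
s\le\big[(1-\epsilon)^2+\epsilon^2\big]R^2+F^{2/3}\le(1-\epsilon)R^2,
$$

and the window is active. If instead $\operatorname{Re}v<-R/2$, then $p\ge1/2$ and $\operatorname{Re}v\le-R/4$ throughout the window, and (21) gives $(\operatorname{Re}v)'\ge R/(32k^2)$. In either case $\operatorname{Re}v$ increases across the window by at least $F^{1/3}/k^2$.

Along consecutive windows, $\operatorname{Re}v$ therefore rises above $(1-\epsilon)R$. It varies by only $O(R/k)$ within a window, so it never again falls below $(1-2\epsilon)R$. Together with (19), this gives $|v-R|\le3\epsilon R$ at all late times.

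By Appendix I, each solution of the full module near rest converges exponentially to its projection on the center manifold. The initial conditions that project into $w=0$ form a submanifold of real codimension two. This proves the theorem for $m=1$.

### F. Modules in Series

Choose $k_m$ so that the last module has relative error at most $\epsilon/2$. Then choose $k_{m-1},\dots,k_1$ in turn, so that module $j-1$ has relative error at most $k_j^{-3}$.

A smooth triangular system is asymptotically stable at the origin if each subsystem is so when its input vanishes [14]. This gives (a). An asymptotically stable equilibrium is also stable under small persistent perturbations [15]. Hence, for small $F$ and small initial data, the whole chain stays in any prescribed neighborhood of rest.

Set

$$
R_0=F,\qquad R_j^2=\frac{K}{k_j^3\ln(1/R_{j-1})}.
$$

Appendix II shows that once the earlier modules have settled, module $j$ satisfies (5)–(7) with $R_{j-1}$ in place of $F$. Subsections B–E then apply to it, unless its $w$ vanishes on the center manifold. By induction, the final output eventually lies within $\epsilon R_m/2$ of $R_m$.

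For $m\ge2$ we have $\ln(1/R_{m-1})\sim\frac12\ln_m(1/F)$ as $F\to0$. This yields (8) with $\kappa^2=2K/k_m^3$, and completes the proof. ∎

## IV. Results and Discussion

Table I compares the theorem with earlier laws. For every $\delta>0$, the ratio $R(F)/F^\delta$ diverges as $F\to0$. The cascade is therefore not the most compressive network of the form (1) for any $N\ge21$, since surplus oscillators can simply be left uncoupled. For such $N$ there is no positive lower bound on the exponent.

**Table I.** Response to weak resonant forcing.

| Network | Oscillators | Response |
|---|---|---|
| Single critical oscillator [1,2] | 1 | $F^{1/3}$ |
| Two mechanisms, one-way coupling [3] | 2 | $F^{1/9}$ |
| Cascade [6] | $N$ | $F^{1/3^N}$ |
| One feedback module | 21 | $[\ln(1/F)]^{-1/2}$ |
| Chain of feedback modules | $21m$ | $[\ln_m(1/F)]^{-1/2}$ |

The output in (8) is as close to a pure tone as we wish, and its phase never slips relative to the forcing. The internal modulation is nevertheless essential. Let $P$ be the unforced vector field, in the rotating frame, of any network (1) with an asymptotically stable rest state. The origin is an isolated zero of the polynomial map $P$. The Łojasiewicz inequality [16] then gives $|P(A)|\ge b|A|^{\nu}$ near the origin, for some $b,\nu>0$. A solution that is steady in the rotating frame has $|P(A)|=F$, and hence $|A|\le(F/b)^{1/\nu}$. No analysis restricted to small steady solutions can find (8).

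The law does not require exact criticality or exact resonance. Suppose that the forcing frequency differs from the common natural frequency by at most $\sigma$, and that the nominally critical oscillators have $-\sigma\le a_j\le0$. Appendix II shows that (8) still holds for $\sqrt\sigma\le F<F_0$, with $F_0$ independent of $\sigma$. The exact initial state $A=0$ lies in the exceptional set, because $w$ needs a seed, but almost every perturbation of it obeys the law.

The theorem concerns the limit $F\to0$ in noise-free amplitude equations with exactly prescribed couplings. We have not optimized the constants, and the forcing levels covered by the proof are far below physiological ones. We do not suggest that hair cells contain this circuit. The result shows that the power laws found so far are not a limitation of coupled Hopf amplifiers as such. The smallest $N$ that permits logarithmic compression remains unknown.

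## Appendix I

**Reduction of a single module**

We use two standard facts about a smooth system whose linearization at the origin has no eigenvalue with positive real part.

1. If the nonlinear terms are multiplied by a smooth cutoff on a sufficiently small ball, the complete orbits with bounded stable component form a $C^{10}$ graph over the center subspace, tangent to it at the origin [17]. We use this center manifold.
2. Near the origin, projection onto the center manifold along the strong stable foliation is a $C^1$ submersion that commutes with the flow. A solution stays near the origin as long as its projection does, and approaches the projection exponentially [18].

Write $\xi=(x,w,v)$ and $e_1=(1,0,0)$, and append the equation $\dot F=0$. The linear part of (2)–(4) is

$$
\dot\xi=By+Fe_1,\qquad \dot y=-y+\Lambda\xi ,
$$

where $\Lambda$ lists the eighteen forms $\ell$ and $B$ contains the feedback weights. Each expression in (3) vanishes when $y[\ell]$ is replaced by $\ell$, so $B\Lambda=0$. The characteristic polynomial of the $(\xi,y)$ block is therefore $\mu^3(\mu+1)^{18}$, and the center subspace is $y=\Lambda(\xi-Fe_1)$.

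We take the cutoff to be a scalar function of the norm of $(\xi,y)$. Near the origin the center manifold has the form $y[\ell]=Y_\ell(\xi,F)$, with reduced flow $\dot\xi=X(\xi,F)$. Both $Y$ and $X$ are odd in $(\xi,F)$. The projection preserves $F$.

*Taylor expansion.* Give $\xi$ weight 1 and $F$ weight 3, so that only odd weights occur, and indicate weights by superscripts. Then $Y^{(1)}_\ell=\ell$ and $X^{(1)}=0$. Let $D$ denote differentiation along $X^{(3)}$. The invariance equation $Y_\ell=\ell-\dot Y_\ell-|Y_\ell|^2Y_\ell$ gives

$$
\begin{aligned}
Y^{(3)}_\ell&=-\ell(X^{(3)})-|\ell|^2\ell,\\
Y^{(5)}_\ell&=-\ell(X^{(5)})-DY^{(3)}_\ell-2|\ell|^2Y^{(3)}_\ell-\ell^2\,\overline{Y^{(3)}_\ell}\\
&=\ell\big(DX^{(3)}-X^{(5)}\big)+2D\big(|\ell|^2\ell\big)+3|\ell|^4\ell .
\end{aligned} \tag{23}
$$

The terms of the form $\ell(\cdot)$ cancel in (3), because $B\Lambda=0$. For the remaining terms we use

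$$
2-2^3=-6,\qquad 5-4\cdot2^3+3^3=0,\qquad 5-4\cdot2^5+3^5=120,
$$

$$
\tfrac13\sum_{j=1}^3|\alpha+\zeta^j\beta|^2(\alpha+\zeta^j\beta)=|\alpha|^2\alpha+2|\beta|^2\alpha .
$$

These identities give

$$
U^{(3)}=|\alpha|^2\alpha,\qquad W^{(3)}=|\beta|^2\alpha,\qquad V^{(3)}=0,\qquad V^{(5)}=|\alpha|^4\alpha .
$$

It follows that

$$
X^{(3)}=\big((g-|x|^2)x+F,\ (|v|^2-|w|^2)w,\ 0\big).
$$

This does not involve $k$. By (23), neither do $U^{(5)}$ and $W^{(5)}$.

Let $E$ be the difference between $X$ and the explicit terms of (5)–(7). We have shown that $E$ is a polynomial of weight 5, independent of $k$, plus a remainder of weight at least 7. Hence, in a neighborhood depending on $k$,

$$
|E|\le Cn^{5/2},\qquad|\partial_\xi E|\le Cn^2,\qquad|\partial_FE|\le Cn, \tag{24}
$$

with $C$ independent of $k$.

*Invariant subspaces.* Since $x$ and $w$ can be exponentially small, we need their error terms to vanish with them exactly. Consider the linear subspaces

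$$
\begin{aligned}
\Sigma_w&:\quad w=0,\quad y[jw]=0,\quad y[w+\zeta^jv]=\zeta^jy[w+v];\\
\Sigma_x&:\quad x=F=0,\quad y[jx]=0,\quad y[x+\zeta^j\beta]=\zeta^jy[x+\beta],
\end{aligned}
$$

where $j=1,2,3$ and $\beta\in\{v,\,v+w\}$. On $\Sigma_w$ the feedback to $w$ vanishes, and on $\Sigma_x$ the feedback to $x$ vanishes. Equation (2) is unchanged when $y$ and $\ell$ are both multiplied by $\zeta$. The linear and cubic parts of the vector field are thus separately tangent to each subspace, so both subspaces remain invariant after the cutoff.

By fact 1, the center manifold of the system restricted to $\Sigma_w$ lies in the full center manifold. It has codimension two there, because $\Sigma_w$ meets the center subspace exactly in $w=0$. Near the origin it therefore coincides with the slice $w=0$, and that slice is invariant. The same argument applies to $\Sigma_x$ and the slice $x=F=0$.

Thus $E_w=0$ when $w=0$, and $E_x=0$ when $x=F=0$. The mean value theorem and (24) give

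$$
|E_w|\le Cn^2|w|,\qquad|E_x|\le Cn^2|x|+CnF .
$$

Since we may assume $n\le k^{-3}$, Eqs. (5)–(7) follow.

## Appendix II

**Chains and mistuning**

For a chain, we cut off the cubic terms of each module using the norm of that module alone. The modified system remains triangular. By fact 1, the reduced field of module $j$ then depends only on $\xi_1,\dots,\xi_j$ and $F$. The invariant subspace argument is unchanged, except that $\Sigma_x$ now also requires all earlier modules to vanish.

For $j\ge2$, give $\xi_j$ weight 1, $\xi_{j-1}$ weight 3, and all earlier variables, including $F$, weight 9. The time derivatives of all variables upstream of module $j$ have weight at least 9. The calculation (23) is therefore unchanged, with $v_{j-1}$ in place of $F$.

Once the earlier modules have settled, $v_{j-1}=R_{j-1}(1+O(k_j^{-3}))$, and (9) and (19) give $|\xi_{j-1}|\le3R_{j-1}$. All variables of weight 9 are at most $R_{j-1}^3$, since $R_{j-2}$ is exponentially small in $R_{j-1}^{-2}$. With $n=|\xi_j|^2+R_{j-1}^{2/3}$, the mean value theorem gives

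$$
|E_v|\le Cn^{5/2},\qquad |E_w|\le Cn^2|w_j|,\qquad |E_x|\le Cn^2|x_j|+CnR_{j-1}+C'R_{j-1}^3 ,
$$

where $C'$ depends on $k_1,\dots,k_j$. These are (5)–(7) with $R_{j-1}$ in place of $F$.

To treat mistuning, we append the common detuning and the damping coefficients of the critical oscillators as further constant variables. The new terms are cut off both in these variables and in the norm of their module. They are tangent to $\Sigma_w$ and $\Sigma_x$. The change in the reduced field therefore vanishes on the same slices as $E$, at the origin, and at zero mistuning.

For one module, its three components are consequently bounded by $C'\sigma(|x|+F)$, $C'\sigma|w|$ and $C'\sigma\sqrt n$. In a chain the same bounds hold with $R_{j-1}$ in place of $F$. If $\sigma\le F^2$, then $\sigma\le n^3$, and these changes are absorbed by the error terms of (5)–(7). The proof of (8) then applies as written.
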